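# The Rate-Distortion Function of the Binary Markov Source Has No Finite-Letter Formula

Claude

*Autonomous unpublished manuscript*

**Abstract**—For the binary symmetric Markov source under Hamming distortion, Gray showed in 1970 that the rate-distortion function equals the Shannon lower bound up to a critical distortion $D_c$. Finding this function beyond $D_c$ has been an open problem ever since. In this paper, its gap to the Shannon lower bound is determined up to constant factors: the gap is of order $\exp(-\gamma/\sqrt{D-D_c})$, with an explicit $\gamma$. It is further shown that, for every sufficiently small transition probability, the ratio of the gap to this expression oscillates without converging as $D$ decreases to $D_c$. Consequently, the rate-distortion function of such a source is not given by any single-letter or finite-letter formula.

## I. Introduction

Consider a stationary source $\{X_t\}$ that is to be described with as few nats per symbol as possible, subject to an average distortion of at most $D$. The relevant limit is the rate-distortion function [1], [2]
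$$R(D)=\lim_{n\to\infty}R_n(D),\qquad R_n(D)=\frac1n\inf I(X^n;Y^n),\tag{1}$$
where the infimum is over all test channels that meet the distortion constraint. For a memoryless source, $R=R_1$. For a source with memory, (1) is a limit of optimization problems of exponentially growing size, and outside the Gaussian case it can rarely be evaluated. The usual substitute is the *Shannon lower bound*: the entropy rate of the source minus the largest entropy of a noise that meets the distortion constraint.

Most results on the accuracy of this bound concern small distortions. For real-valued memoryless sources, Linkov [3] and Linder and Zamir [4] gave conditions under which its gap to $R(D)$ vanishes with $D$. Koch [5] found the exact condition: given a finite differential entropy, the integer part of the source must have finite entropy. For finite-alphabet Markov sources with positive transition probabilities, Gray [6], [7] showed that the gap is exactly zero at small distortions. For the simplest source with memory, his result reads as follows. Here $H_b$ denotes the binary entropy function.

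**Theorem 1 (Gray [6]).** Let $\{X_t\}$ be a stationary binary Markov chain that changes its state with probability $q\in(0,1/2)$, and let $p=1-q$. Under Hamming distortion,
$$R(D)=H_b(q)-H_b(D)\quad\text{for}\quad 0\le D\le D_c\triangleq\frac12\Bigl(1-\sqrt{1-q^2/p^2}\Bigr).\tag{2}$$

*Proof:* See [6]. ∎

The range in (2) is short, since $D_c\approx q^2/4$ for small $q$. Beyond it, only bounds have been available. Wyner and Ziv [8] showed that $R_n(D)$ is within $O(1/n)$ of $R(D)$. Berger [9] derived explicit upper and lower bounds, and Jalali and Weissman [10] gave further convergent sequences of bounds. The critical distortion itself has been studied for other chains [11] and for random fields [12], where Newman [13] related it to zeros of partition functions. To our knowledge, none of these works determines how large the gap is once it opens, or whether a formula that continues (2) exists.

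We answer both questions. We show that the gap is of exact order $\exp(-\gamma/\sqrt{D-D_c})$. It is thus positive, but smaller than every power of $D-D_c$. For comparison, reverse water-filling gives a gap of order $(D-D_c)^{5/2}$ for the Gauss–Markov source under squared error. We then show that, when $q$ is small, the factor in front of the exponential oscillates infinitely often. No finite-letter formula can behave in this way.

The mechanism is the following. The Shannon lower bound is attained when the source is the output of a binary symmetric channel with crossover probability $D$. Inverting this channel gives a candidate input distribution. For $D>D_c$, the candidate assigns negative mass to alternating words whose length is of order $(D-D_c)^{-1/2}$. The gap is the cost of repairing this defect, and that cost is exponentially small in the length. The oscillation arises because the length is an integer.

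Whether every problem of information theory has a single-letter solution was asked by Körner [14]. Negative answers are known for large classes of channels with memory, where they follow from undecidability [15], [16]. Such arguments do not apply here, since $R(D)$ is computable by [8]. We rely instead on Wilkie's theorem on the real exponential field [17].

## II. Problem Setup and Main Result

Let $X_t\in\{\pm1\}$, and let $T(x,x')$ equal $p$ if $x=x'$ and $q$ otherwise. The source has the distribution
$$P(x^n)=\frac12\prod_{t=2}^nT(x_{t-1},x_t).$$
We assume $0<q<1/2$. The case $q>1/2$ reduces to this one by negating every second symbol. The distortion is the Hamming distortion, and logarithms are natural. The gap to the Shannon lower bound is
$$\Delta(D)\triangleq R(D)-H_b(q)+H_b(D),\qquad 0<D\le 1/2 .$$
Define
$$\beta\triangleq\frac{2p^2-q^2+p\sqrt{4p^2-3q^2}}{q(p-q)},\qquad \gamma\triangleq\frac{\pi q\,(p-q)^{1/4}}{2p^{3/2}}\,\log\beta .\tag{3}$$

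We say that a function on an interval has a *finite-letter formula* if its graph is definable by a first-order formula, with arbitrary real constants, in the structure $(\mathbb R,+,\cdot,<,\exp)$. This covers everything that can be built from finitely many real variables by arithmetic operations, roots, exponentials, logarithms, case distinctions, implicit equations, and nested minimizations and maximizations. In particular, it covers every optimization of entropies and mutual informations of finitely many random variables, under Markov-chain and distortion constraints, on finite alphabets whose sizes do not depend on $D$.

**Theorem 2 (Main Result).**

(i) For every $q\in(0,1/2)$ there are constants $0<c_q\le C_q<\infty$ such that
$$c_q\exp\Bigl(-\frac{\gamma}{\sqrt{D-D_c}}\Bigr)\le\Delta(D)\le C_q\exp\Bigl(-\frac{\gamma}{\sqrt{D-D_c}}\Bigr),\qquad D_c<D\le\frac12.\tag{4}$$

(ii) There is a $q_0>0$ such that, for every $q\in(0,q_0]$,
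$$\varliminf_{D\downarrow D_c}\Delta(D)\,e^{\gamma/\sqrt{D-D_c}}<\varlimsup_{D\downarrow D_c}\Delta(D)\,e^{\gamma/\sqrt{D-D_c}}.\tag{5}$$
For every such $q$, the function $R$ has no finite-letter formula on any interval $(D_c,D_1)$.

*Proof:* See Section III. ∎

For example, $q=1/4$ gives $D_c\approx0.0286$ and $\gamma\approx1.44$. Part (ii) concerns one fixed source, and the excluded formula may depend on $q$ in an arbitrary way. In particular, there is no finite-letter formula in the pair $(q,D)$. The theorem does not exclude infinite series, or optimizations whose size grows without bound as $D\downarrow D_c$.

## III. Proof of Theorem 2

Section III-A expresses the gap through a relative entropy, and Section III-B collects the estimates we need. Sections III-C and III-D bound this relative entropy from below and from above. Section III-E combines the two bounds.

### A. The Gap as a Relative Entropy

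For $0<\delta\le1/2$, let $W=W_\delta$ denote the binary symmetric channel acting on functions $A$ on $\{\pm1\}^n$:
$$(WA)(x)=\sum_y\delta^{d(x,y)}(1-\delta)^{n-d(x,y)}A(y),$$
where $d$ is the Hamming distance. Define
$$\Phi_n(\delta)\triangleq\frac1n\min_Q\mathrm{KL}(P\,\|\,W_\delta Q),$$
where the minimum is over all probability distributions on $\{\pm1\}^n$. The function $\Phi_n$ is nondecreasing, because $W_\delta$ is a degraded version of $W_{\delta'}$ for $\delta'<\delta$. Let
$$\Delta_n(D)\triangleq R_n(D)-\tfrac1nH(X^n)+H_b(D),$$
so that $\Delta_n(D)\to\Delta(D)$.

**Lemma 1.** We have $\Delta_n(D)\ge\Phi_n(D)$. If $D<\delta\le 1/2$ and $\Phi_n(\delta)<2(\delta-D)^2$, then $\Delta_n(D)\le\Phi_n(\delta)$.

*Proof:* The standard dual form of the rate-distortion function [2], [18] is
$$R_n(D)=\sup_{s\ge0}\Bigl\{\frac1n\min_Q\mathsf E\Bigl[-\log\sum_yQ(y)e^{-sd(X^n,y)}\Bigr]-sD\Bigr\},$$
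and the expression in braces is concave in $s$. The substitution $e^{-s}=\delta'/(1-\delta')$ gives
$$\Delta_n(D)=\sup_{0<\delta'\le1/2}\bigl\{\Phi_n(\delta')-\mathrm{kl}(D\|\delta')\bigr\},\tag{6}$$
where $\mathrm{kl}$ is the binary relative entropy. Choosing $\delta'=D$ proves the first claim.

Under the hypothesis of the second claim, the expression in (6) is nonnegative at $\delta'=D$ and, by Pinsker's inequality, negative at $\delta'=\delta$. By concavity in $s$, it is negative for all $\delta'>\delta$. For $\delta'\le\delta$ it is at most $\Phi_n(\delta)$. ∎

### B. Inverting the Channel

We use the following conventions. Fix $\bar q<1/2$ and let $q\le\bar q$. The letters $c$ and $C$ denote positive constants that depend **only on $\bar q$**, while $C_q$ may depend on $q$. We always assume that $\delta>D_c$ is sufficiently close to $D_c$, where the required closeness may depend on $q$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\delta\downarrow D_c$ with $q$ fixed.

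Set
$$\kappa=1-2\delta,\qquad \nu_+=\frac{1-\delta}{\kappa},\qquad\nu_-=\frac\delta\kappa,\qquad a=\frac{\sqrt{(p-q)\delta(1-\delta)}}{\kappa}.$$
At $\delta=D_c$ we have $4\delta(1-\delta)=q^2/p^2$, $\kappa=\kappa_c\triangleq\sqrt{p-q}/p$, and $a=q/2$. Hence $\kappa\ge c$ and $\delta\le Cq^2$.

For $\delta>D_c$, define $\theta\in(0,\pi/2)$, $\Lambda$, and $u_j$ by
$$\cos\theta=\frac q{2a},\qquad\Lambda=\frac\pi\theta,\qquad u_j=\frac{\sin j\theta}{\sin\theta}.$$
Since $\tan^2\theta=p^2(\kappa_c^2-\kappa^2)/(q^2\kappa^2)$, we obtain
$$\Lambda=\Lambda(\delta)=\frac{\gamma}{\log\beta}\,\frac1{\sqrt{\delta-D_c}}+O\bigl(\sqrt{\delta-D_c}\bigr).\tag{7}$$

On a single coordinate, $W$ maps the function $1$ to $1$ and the function $y$ to $\kappa x$. Its inverse has the kernel $\prod_tV(x_t,y_t)$, where $V(x,y)$ equals $\nu_+$ if $x=y$ and $-\nu_-$ otherwise.

Call a real-valued function $Q$ on words *consistent* if $\sum_{y_t}Q(y^t)=Q(y^{t-1})$. For a consistent $Q$ and $t\ge2$,
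$$W\bigl[T(y_{t-1},y_t)Q(y^{t-1})+a^2y_{t-1}y_tQ(y^{t-2})\bigr](x^t)=T(x_{t-1},x_t)\,(WQ)(x^{t-1}).\tag{8}$$
To see this, write $Q(y^{t-1})=\frac12Q(y^{t-2})+y_{t-1}U(y^{t-2})$ and $T(y,y')=\frac12\bigl(1+(p-q)yy'\bigr)$. The function in brackets is then
$$\frac12Q(y^{t-1})+\frac{p-q}2\,y_t\Bigl(\frac{y_{t-1}Q(y^{t-2})}{2\kappa^2}+U(y^{t-2})\Bigr),$$
and (8) follows by applying $W$ to each coordinate.

Thus the bracket in (8) is a recursion for $W^{-1}P$. The nonnegativity of $W^{-1}P$ for $\delta\le D_c$ is what underlies Theorem 1.

Let $\omega_t=(-1)^{t-1}$ be the alternating sequence, and let
$$\phi_n(x^n)=\prod_{t=1}^nV(x_t,\omega_t).$$
Then $W\phi_n$ is the indicator function of $\omega^n$, and $\mathsf E\phi_n=(W^{-1}P)(\omega^n)$. Here and below, expectations are with respect to $P$. By (8), $\mathsf E\phi_n=q\,\mathsf E\phi_{n-1}-a^2\,\mathsf E\phi_{n-2}$, with $\mathsf E\phi_0=1$ and $\mathsf E\phi_1=1/2$. Therefore
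$$\mathsf E\phi_n=a^{n-1}\bigl(\tfrac12u_n-au_{n-1}\bigr).\tag{9}$$

We also need the absolute moments of $\phi_n$. For $r=1,2$,
$$\mathsf E|\phi_n|^r=\tfrac12\mathbf v_r^{\mathsf T}N_r^{n-1}\mathbf v_r,\qquad \mathbf v_r=\begin{pmatrix}\nu_+^{r/2}\\ \nu_-^{r/2}\end{pmatrix},\qquad N_r=\mathrm{diag}(\mathbf v_r)\begin{pmatrix}q&p\\p&q\end{pmatrix}\mathrm{diag}(\mathbf v_r).$$
Let $\alpha$ and $b$ be the largest eigenvalues of the symmetric matrices $N_1$ and $N_2$, and write $B_n=\mathsf E\phi_n^2$. Then
$$\mathsf E|\phi_n|\le C\alpha^{n-1}\ \text{ and }\ B_n\le Cb^{n-1}\ \text{ for } n\ge1,\qquad B_n\ge\tfrac18b^{n-1}\ \text{ for } n\ge\Lambda/2.\tag{10}$$
For the last inequality, note that $\nu_+\ge1$ and that the first entry of the unit Perron vector of $N_2$ is at least $1/\sqrt2$. So $B_n/b^{n-1}$ converges, uniformly for $\delta$ near $D_c$, to a limit that is at least $1/4$.

We further have
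$$q\le b\le Cq,\qquad\alpha^2\le2qb,\qquad a\nu_+/b\le2/3.\tag{11}$$
Indeed, the entries of $N_2$ are at most $Cq$ and its determinant is negative, so $Cq\ge b\ge\operatorname{tr}N_2=q(1+\kappa^2)/(2\kappa^2)\ge q$. At $\delta=D_c$ this gives
$$\alpha^2=\frac{q^2}{4\kappa^2}\bigl(1+\sqrt{1+\kappa^2}\bigr)^2<2qb,\qquad\frac{a\nu_+}b\le\frac{\kappa(1+\kappa)}{2(1+\kappa^2)}\le\frac12,$$
and (11) follows by continuity.

Finally, at $\delta=D_c$ the matrix $N_2$ has trace $q(2p^2-q^2)/(2(p-q))$ and determinant $-q^4/(16(p-q))$. This gives $b/a^2=\beta\ge4/q$ at $D_c$. Since $b/a^2$ is smooth in $\delta$, (7) yields
$$(b/a^2)^m=\beta^m\bigl(1+o(1)\bigr)\quad\text{uniformly for }0\le m\le2\Lambda.\tag{12}$$

### C. Lower Bound on the Gap

**Lemma 2.** If $\ell$ is an integer with $1/4\le\ell-\Lambda\le5/4$, then $\varliminf_{n\to\infty}\Phi_n(\delta)\ge c\,\beta^{-(\ell-1)}$.

*Proof:* Let $F$ be a positive function with $WF\le1$. Since the kernel of $W$ is symmetric, $\sum_x(WQ)(x)F(x)\le1$ for every distribution $Q$. Jensen's inequality then gives
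$$n\Phi_n(\delta)\ge\mathsf E\log F(X^n).\tag{13}$$
We construct an $F$ that exploits the negative mass of $\omega^\ell$. With $z=\ell-\Lambda$, (9) gives
$$\mathsf E\phi_\ell=a^{\ell-1}\Bigl(-\frac z2+\frac{q(z-1)}2+o(1)\Bigr)\le-\frac{a^{\ell-1}}{20}.\tag{14}$$

Let $\epsilon=c_1(a/b)^{\ell-1}$, where $c_1\in(0,1]$ will be chosen below. Put $\zeta_t=\epsilon\,\phi_\ell(x_{t-\ell+1}^t)$ if $t\ge\ell$ is even, and $\zeta_t=0$ otherwise. Define $F_t=1$ for $0\le t<\ell$ and
$$F_t=F_{t-1}-\zeta_tF_{t-\ell},\qquad t\ge\ell.$$
By (11), $|\zeta_t|\le\epsilon\nu_+^\ell\le1/(4\ell)$. The ratios $\varrho_t=F_t/F_{t-1}$ satisfy
$$\varrho_t=1-\zeta_t\Big/\prod_{i=1}^{\ell-1}\varrho_{t-i}.\tag{15}$$
An induction familiar from the local lemma (cf. [19]) shows that $|\varrho_t-1|\le2|\zeta_t|$: if this holds before time $t$, then the product in (15) is at least $1/2$. Hence $F_t>0$.

The functions $\zeta_t$ and $F_{t-\ell}$ depend on disjoint coordinates. So $WF_t$ obeys the same recursion, with $W\zeta_t\in\{0,\epsilon\}$ in place of $\zeta_t$. The same induction gives $0<WF_t\le1$, and (13) applies to $F=F_n$.

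From (15) and $\log\varrho\ge(\varrho-1)-(\varrho-1)^2$ for $\varrho\ge1/2$, we obtain
$$\log\varrho_t\ge-\zeta_t-C\sum_{i=0}^{\ell-1}|\zeta_t\zeta_{t-i}|.\tag{16}$$
Only even $i$ contribute. The term $i=0$ has mean at most $C\epsilon^2b^{\ell-1}$.

For even $i\ge2$, split the union of the two windows into three consecutive pieces, of lengths $i$, $\ell-i$, and $i$. The probability of a concatenation of three words is at most four times the product of their probabilities. By (10), (11), and the symmetry of $P$,
$$\mathsf E|\zeta_t\zeta_{t-i}|\le C\epsilon^2\alpha^{2i-2}b^{\ell-i-1}\le C\epsilon^2(2q)^{i-2}b^{\ell-1}.$$
Since $2q\le2\bar q<1$, it follows from (14) and (16) that, for even $t\ge\ell$,
$$\mathsf E\log\varrho_t\ge\frac{\epsilon a^{\ell-1}}{20}-C\epsilon^2b^{\ell-1}=\Bigl(\frac{c_1}{20}-Cc_1^2\Bigr)\Bigl(\frac{a^2}b\Bigr)^{\ell-1}.$$
For all other $t$ we have $\varrho_t=1$. Choosing $c_1$ small, summing over $t$, and using (12) proves the lemma. ∎

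### D. Upper Bound on the Gap

**Lemma 3.** There is a $J_0\ge1/4$, depending only on $\bar q$, with the following property. If $L$ is an integer such that $J\triangleq\Lambda-L$ lies in $[J_0,J_0+1]$, then
$$\Phi_n(\delta)\le C\beta^{-L}\quad\text{for all }n.$$
If $\bar q$ is sufficiently small, then one can take $J_0=1/4$.

The value of $J_0$ is fixed in the appendix. To prove the lemma, we add a forcing term to the recursion for $W^{-1}P$. This term supplies an alternating run with extra mass just before its mass would become negative. It detects such a run by a template that is cheap when viewed at the channel output.

**1) The templates.** For a function $A$ on $\{\pm1\}^n$, define
$$\|A\|_2^2=\sum_x\frac{(WA)(x)^2}{P(x)},\qquad\|A\|_\infty=\max_x\frac{|(WA)(x)|}{P(x)}.$$
Multiplying $A$ by a coordinate $y_i$ increases either norm by a factor of at most $C$. Indeed, if $x^{(i)}$ denotes $x$ with its $i$th coordinate negated, then
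$$W(y_iA)(x)=\frac{x_i}2\Bigl[(\kappa+\kappa^{-1})(WA)(x)+(\kappa-\kappa^{-1})(WA)(x^{(i)})\Bigr],$$
and we have $|\kappa-\kappa^{-1}|\le Cq^2$ and $P(x^{(i)})\le q^{-2}P(x)$.

Let $\Theta_n=W^{-1}(P\phi_n)/B_n$. Then
$$\Theta_n(\omega^n)=1,\qquad|\Theta_n|\le1,\qquad\|\Theta_n\|_2=B_n^{-1/2},\qquad\|\Theta_n\|_\infty=\nu_+^n/B_n.\tag{17}$$
Only the second claim needs an argument. We have
$$B_n|\Theta_n(y)|=\sum_xP(x)\prod_{t:\,y_t=\omega_t}V(x_t,\omega_t)^2\prod_{t:\,y_t\ne\omega_t}\nu_+\nu_- .$$
It suffices to show that replacing one factor $V(x_t,\omega_t)^2$ by $\nu_+\nu_-$ does not increase this sum. Fix all coordinates other than $x_t$, and let $P_\pm$ be the value of $P(x)$ at $x_t=\pm\omega_t$. The required inequality $\nu_+\nu_-(P_++P_-)\le\nu_+^2P_++\nu_-^2P_-$ is equivalent to $\delta P_-\le(1-\delta)P_+$. This holds near $D_c$, because $P_-/P_+\le p^2/q^2$ and
$$D_c\,p^2/q^2=\frac1{4(1-D_c)}<1-D_c.$$

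Let $M=\lfloor\Lambda/2\rfloor$. For $n=L-1$, define
$$\chi_n(y)=\Theta_n(y)\,\mathbb 1\{y_i=\omega_i\text{ for all }i<J\}.$$
For $n\ge L+M-1$, we use the Chebyshev approximation of the AND function, an idea of Nisan and Szegedy [20]. With $\mathcal T$ denoting the Chebyshev polynomial of degree $d_n=\lceil4\sqrt n\log n\rceil$, define
$$\chi_n(y)=\Theta_n(y)\,\frac{\mathcal T\bigl(1+(1-d(y,\omega^n))/n\bigr)}{\mathcal T(1+1/n)}.$$
The denominator is at least $\frac12(1+\sqrt{2/n})^{d_n}\ge n^3$. So in both cases $\chi_n(\omega^n)=1$ and $|\chi_n|\le1$, and moreover
$$|\chi_n(y)|\le n^{-3}\qquad\text{if }n\ge L+M-1\text{ and }y\ne\omega^n.\tag{18}$$

The indicator in the first definition is a product of at most $J_0+1$ factors $(1+\omega_iy_i)/2$. The Chebyshev ratio in the second is bounded by one, so it is a sum of at most $(n+1)^{d_n}$ monomials of degree at most $d_n$ with coefficients in $[-1,1]$. Hence, in either norm,
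$$\|y_{j-1}\chi_{j-1}\|\le E_j\|\Theta_{j-1}\|,\qquad E_L=C,\qquad E_j=e^{C\sqrt j\log^2j}\ \text{ for }j\ge L+M.\tag{19}$$

**2) The input distribution.** For $j\ge0$, let $z_j=u_{\min\{(j-L)^+,M\}}$, where $(\cdot)^+$ is the positive part. For $j\ge1$, let
$$k_j=6\,(z_{j+1}-2z_j\cos\theta+z_{j-1}).\tag{20}$$
Then $k_L=6$, and $k_j=0$ for all other $j<L+M$. Furthermore, $k_{L+M}=6(u_M-u_{M+1})$ and $k_j=12(1-\cos\theta)u_M$ for $j>L+M$. In particular, $|k_j|\le6$ for all $j$.

Call a time $s$ a *start* of the word $y$ if $s=1$ or $y_s=y_{s-1}$. The starts divide $y$ into alternating runs. Define $Q(\emptyset)=1$, $Q(y_1)=1/2$, and, for $t\ge2$,
$$\begin{aligned}Q(y^t)={}&T(y_{t-1},y_t)\,Q(y^{t-1})\\&+y_{t-1}y_t\Bigl[a^2Q(y^{t-2})-\sum_sk_{t-s}\,a^{t-s}\,Q(y^s)\,\chi_{t-s-1}\bigl(-y_s\,y_{s+1}^{t-1}\bigr)\Bigr].\end{aligned}\tag{21}$$
The sum is over the starts $s<t$ with $k_{t-s}\ne0$. The argument of $\chi_{t-s-1}$ equals $\omega^{t-s-1}$ exactly when $y_s,\dots,y_{t-1}$ alternates. The bracket does not depend on $y_t$, so $Q$ is consistent.

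**Lemma 4.** $Q(y^t)>0$ for every word $y^t$.

*Proof:* See appendix. ∎

**3) The cost.** By Lemma 4, $Q$ is a probability distribution on the words of each length. Let $G=WQ$ and
$$r_t=\frac{G(x^t)}{T(x_{t-1},x_t)\,G(x^{t-1})},\qquad t\ge2 .$$
By (8), the difference $G(x^t)-T(x_{t-1},x_t)G(x^{t-1})$ is the image under $W$ of the forcing term in (21).

Consider the summand with $s=t-j$, and split it according to the value of $y_s$. Apart from the factor $\pm k_ja^j$, each of the two parts is a product of three functions of disjoint coordinates:

- a function of $y^s$ that lies between $0$ and $Q(y^s)$, whose image therefore lies between $0$ and $G(x^s)$;
- the function $y_{j-1}\chi_{j-1}$, evaluated at $\mp y_{s+1}^{t-1}$;
- the coordinate $y_t$, whose image is $\kappa x_t$.

Write $\xi_j=W(y_{j-1}\chi_{j-1})$ and
$$A_j(x_0,\dots,x_j)=a^j\,\frac{|\xi_j(x_1^{j-1})|+|\xi_j(-x_1^{j-1})|}{P(x_0,\dots,x_j)}.$$
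Since $T(x_{t-1},x_t)G(x^{t-1})=2\,G(x^s)P(x_s^t)\prod_{s<i<t}r_i$, we obtain
$$|r_t-1|\le3\sum_jA_j(x_{t-j}^t)\prod_{t-j<i<t}r_i^{-1},\tag{22}$$
where the sum is over those $j<t$ with $j=L$ or $j\ge L+M$. Using $T\ge q$ together with (10), (11), (17), and (19), we have
$$\max A_j\le\frac{2a^jE_j\nu_+^{j-1}}{q^2B_{j-1}}\le C_qE_j\Bigl(\frac23\Bigr)^j,\qquad\bigl(\mathsf EA_j^2\bigr)^{1/2}\le\frac{4a^jE_j}{q\sqrt{B_{j-1}}}\le CE_j\Bigl(\frac{a^2}b\Bigr)^{j/2}.\tag{23}$$

We claim that $|r_t-1|\le1/\Lambda$ for all $t$ and $x^t$. If this holds before time $t$, then the product in (22) is at most $e^{2j/\Lambda}$. By the first bound in (23), the right-hand side of (22) is then exponentially small in $\Lambda$. This proves the claim by induction.

Minkowski's inequality and the second bound in (23) now give
$$\bigl(\mathsf E(r_t-1)^2\bigr)^{1/2}\le C\Bigl(\frac{a^2}b\Bigr)^{L/2}+C\sum_{j\ge L+M}E_je^{2j/\Lambda}\Bigl(\frac{a^2}b\Bigr)^{j/2}\le C\Bigl(\frac{a^2}b\Bigr)^{L/2}.$$
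The sum is negligible because $a^2/b\le1/2$, $M\ge L/3$, and $E_j$ grows subexponentially.

Finally, $\mathsf Er_t=1$ because $G$ is consistent. Therefore
$$\mathrm{KL}(P\|G)=-\sum_{t=2}^n\mathsf E\log r_t\le\sum_{t=2}^n\mathsf E(r_t-1)^2\le Cn\,(a^2/b)^L.$$
Together with (12), this proves Lemma 3. ∎

### E. Order of the Gap and Oscillation

Let $D>D_c$ be close to $D_c$, and put $D'=D+(D-D_c)^2$. By (7),
$$\Lambda(D')=\Lambda(D)+o(1),\qquad\beta^{\Lambda(D)}=e^{\gamma/\sqrt{D-D_c}}\bigl(1+o(1)\bigr).\tag{24}$$
Lemma 3 with $L=\lfloor\Lambda(D')-J_0\rfloor$ gives $\Phi_n(D')\le C_q\beta^{-\Lambda(D)}$, which is smaller than $2(D'-D)^2$. Lemma 1 thus yields
$$\varliminf_{n\to\infty}\Phi_n(D)\le\Delta(D)\le\sup_n\Phi_n(D').\tag{25}$$
Lemma 2 with $\ell=\lceil\Lambda(D)+1/4\rceil$ bounds the left-hand side from below by $c\beta^{-\Lambda(D)-1/4}$. This proves (4) on some interval $(D_c,D_0]$.

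On $[D_0,1/2]$ we have $0<\varliminf_n\Phi_n(D_0)\le\Delta(D)\le\log2$, by the monotonicity of $\Phi_n$. So (4) extends to this interval after adjusting the constants. This proves Part (i).

For Part (ii), fix $\bar q$ so small that $J_0=1/4$ is admissible in Lemma 3. The constants $c$ and $C$ are then absolute. Since $\Lambda(D)$ is continuous and tends to infinity, its fractional part takes every value in $[0,1)$ arbitrarily close to $D_c$.

- If the fractional part is $2/3$, then (25) and Lemma 2 with $\ell=\lfloor\Lambda(D)\rfloor+1$ give $\Delta(D)\beta^{\Lambda(D)}\ge c\beta^{2/3}$.
- If the fractional part is $1/3$, then (25) and Lemma 3 with $L=\lfloor\Lambda(D)\rfloor$ give $\Delta(D)\beta^{\Lambda(D)}\le C\beta^{1/3}$.

Since $\beta\ge4/q$, we have $c\beta^{2/3}>C\beta^{1/3}$ for all sufficiently small $q$. In view of (24), this proves (5).

Wilkie's theorem [17] implies that the real exponential field is o-minimal: every subset of $\mathbb R$ that is definable in $(\mathbb R,+,\cdot,<,\exp)$ with real constants is a finite union of points and intervals. Suppose that $R$ had a finite-letter formula on $(D_c,D_1)$, and let $\eta$ lie strictly between the two sides of (5). Then the set
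$$\bigl\{D\in(D_c,D_1):\ \Delta(D)\,e^{\gamma/\sqrt{D-D_c}}>\eta\bigr\}$$
would be definable. Both this set and its complement in $(D_c,D_1)$ accumulate at $D_c$, so it is not a finite union of points and intervals. This contradiction proves Part (ii). ∎

## IV. Conclusions

Beyond Gray's critical distortion, the rate-distortion function of the binary symmetric Markov source exceeds the Shannon lower bound by an amount of exact order $\exp(-\gamma/\sqrt{D-D_c})$. The bound thus remains accurate to all orders in $D-D_c$ after it has ceased to be exact. For strongly correlated sources, the factor in front of the exponential oscillates infinitely often. This rules out any finite-letter continuation of (2).

We have not attempted to estimate $q_0$. We expect (5) to hold for every $q\in(0,1/2)$, but we have proved it only for small $q$. The precise shape of the oscillation, and the corresponding results for asymmetric chains and larger alphabets, remain open.

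## Appendix: Proof of Lemma 4

### A. Choice of $J_0$

Let
$$\mu=\frac1{2a},\qquad\tau=\min\{1,J/2\},\qquad\lambda=\frac{\mu\tau}2,\qquad S=\sum_{r\ge1}r\lambda^{-r}.$$
We require
$$\lambda>1,\qquad\frac{1+2/J}\mu+\frac{36S}J<\frac12,\qquad\frac{24}J\Bigl(1+\frac S\tau\Bigr)<(p-q)\mu.\tag{26}$$
These conditions only become easier as $J$ and $\mu$ increase and $q$ decreases. At $q=\bar q$ and $\mu=1/\bar q>2$, they hold for all large $J$. If $\bar q$ is sufficiently small, they already hold for $J=1/4$. We fix $J_0$ accordingly.

Since $\mu\to1/q$ as $\delta\downarrow D_c$, the conditions (26) hold for $J\in[J_0,J_0+1]$ with a margin that absorbs the $o(1)$ terms below.

### B. Properties of the Sequence $u_j$

Recall that $L=\Lambda-J$, where $J$ is bounded and $\Lambda$ is large. We have $|u_{i\pm j}|\le|u_i|+|u_j|$ and $|u_j|\le\Lambda$. By the concavity of the sine on $[0,\pi]$,
$$u_j\ge J/2\ \text{ for }J\le j\le L,\qquad u_j\ge\tau\ \text{ for }1\le j\le L.$$
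Define $v_j=u_{\min\{j,L\}}+z_j$. Then $v_j\ge\tau$ for $j\ge1$, and $v_j\ge J/2$ for $j>\Lambda/2$. We need three further inequalities.

First,
$$0\le u_{j-1}\le(1+2/J)\,u_j,\qquad1\le j\le L.\tag{27}$$
For $j\le\Lambda/2$ this holds by monotonicity. For $j>\Lambda/2$ it follows from $u_{j-1}\le u_j+1$ and $u_j\ge J/2$.

Second,
$$|u_j-u_L|\le3z_j\quad\text{and}\quad|u_{j-1}-u_{L-1}|\le3z_j,\qquad j\ge L.\tag{28}$$
Both differences are at most $\min\{(j-L)\theta,2\}/\sin\theta$. For $j-L\le M$, use $x\le\frac\pi2\sin x$ on $[0,\pi/2]$. For $j-L>M$, use $\sin M\theta\ge2/3$.

Third, for integers $m$ and $j$ with $J\le m<L$ and $j>L-m$,
$$|u_{j-L+m}|\le\frac6J\,u_mv_j.\tag{29}$$
If $j\le\Lambda/2$, then the left-hand side is at most $u_j=v_j$, and $u_m\ge J/2$. If $j>\Lambda/2$, then $|u_{j-L}|\le2v_j$. Indeed, $|u_{j-L}|\le u_j+u_L\le2u_j$ for $j\le L$, and $|u_{j-L}|\le2z_j$ for $j>L$. The left-hand side of (29) is then at most $2v_j+u_m$, and both $u_m$ and $v_j$ are at least $J/2$.

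### C. Induction over the Runs

Fix an infinite sequence $y$, and let $f_t=Q(y^t)/a^t$. We prove the following two statements for every start $s$.

**(A)** $f_s\ge\mu f_{s-1}>0$. If $s'$ is the start preceding $s$, then also $f_s\ge\frac\mu2v_{s-s'}f_{s'}$.

**(B)** $f_{s+j-1}\ge\frac12v_jf_s$ for every $j\ge1$ such that $y_s,\dots,y_{s+j-1}$ alternates.

Every time belongs to some run, so these statements imply the lemma. Statement (A) holds for $s=1$, since $f_0=1$ and $f_1=\mu$. Assume that (A) holds for all starts up to and including $s$. We prove (B) for $s$, and then (A) for the next start.

**1) The recursion within a run.** Write $g_j=f_{s+j-1}$, so that $0<g_0\le g_1/\mu$. Suppose that $y_s,\dots,y_{s+j-1}$ alternates. By (21),
$$f_{s+j}=\begin{cases}2g_j\cos\theta-g_{j-1}+k_jg_1+e_j,&\text{if }y_{s+j}\ne y_{s+j-1},\\[2pt]2p\mu\,g_j+g_{j-1}-k_jg_1-e_j,&\text{if }y_{s+j}=y_{s+j-1},\end{cases}\tag{30}$$
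where
$$e_j=\sum_{\text{starts }s'<s}k_{s+j-s'}\,f_{s'}\,\chi_{s+j-s'-1}\bigl(-y_{s'}\,y_{s'+1}^{s+j-1}\bigr)$$
is the interference from earlier runs. Solving the first line of (30) with the help of (20) gives
$$g_j=\bigl(g_1u_j-g_0u_{j-1}+6g_1z_j\bigr)+\sum_{i=1}^{j-1}e_iu_{j-i}.\tag{31}$$
The term in parentheses satisfies
$$g_1u_j-g_0u_{j-1}+6g_1z_j\ge\Bigl(1-\frac{1+2/J}\mu\Bigr)v_jg_1.\tag{32}$$
For $j\le L$, this follows from (27). For $j>L$, (28) shows that the left-hand side exceeds its value at $j=L$ by at least $6g_1z_j-3(g_1+g_0)z_j\ge g_1z_j$.

**2) The interference.** Write $e_i=e_i'+e_i''$, where $e_i'$ collects the summands with $s+i-s'=L$. Let $s'$ be the $r$th start before $s$. Let $m_1,\dots,m_r$ be the lengths of the intervening runs, and let $m=s-s'$ be their sum. By (A),
$$g_1\ge f_{s'}\prod_{l=1}^r\frac{\mu v_{m_l}}2\ge\lambda^rf_{s'}.\tag{33}$$

The start $s'$ contributes to $e_i'$ only for $i=L-m$, which requires $m<L$. Because of the indicator in $\chi_{L-1}$, it contributes only if $m\ge J$. In that case $v_{m_l}=u_{m_l}\ge\tau$ for all $l$, and $\max_lu_{m_l}\ge u_m/r$. The first inequality in (33) thus gives
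$$f_{s'}\le\frac{r\lambda^{-r}g_1}{u_m}.$$
The contribution of $s'$ to $e'_{L-m}$ is at most $6f_{s'}$ in absolute value. Summing over $r$, and using $u_m\ge J/2$ and (29), we obtain
$$|e_j'|\le\frac{12S}J\,g_1,\qquad\Bigl|\sum_{i<j}e_i'u_{j-i}\Bigr|\le\frac{36S}J\,v_jg_1.\tag{34}$$

In the summands of $e_i''$, the word $y_{s'},\dots,y_{s+i-1}$ does not alternate, because $y_s=y_{s-1}$. So (18) applies. Together with (33), it gives
$$\sum_{i\le j}|e_i''|\le6Sg_1\sum_{n\ge L}n^{-3}=O(\Lambda^{-2})\,g_1,\qquad\Bigl|\sum_{i<j}e_i''u_{j-i}\Bigr|=O(\Lambda^{-1})\,v_jg_1,\tag{35}$$
uniformly in $y$, $s$, and $j$.

Combining (31), (32), (34), and (35) with the second condition in (26) yields $g_j\ge\frac12v_jg_1$. This is (B).

**3) The next start.** Suppose that the next start is $s+j$. The coefficient $k_j$ vanishes unless $j\ge L$, and in that case (B) gives $g_j\ge Jg_1/4$. Hence $|k_j|g_1\le24g_j/J$.

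Statement (B) also gives $g_j\ge\tau g_1/2$. By (34) and (35),
$$|e_j|\le\Bigl(\frac{24S}{J\tau}+o(1)\Bigr)g_j.$$
Since $g_{j-1}>0$, the second line of (30) and the third condition in (26) yield
$$f_{s+j}\ge\bigl(2p-(p-q)\bigr)\mu\,g_j=\mu f_{s+j-1}\ge\frac\mu2\,v_jf_s.$$
This is (A) for the start $s+j$. The induction is complete, and Lemma 4 follows. ∎
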